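\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof\quad}}{\ $\square$\par\bigskip}

\newcommand{\CC}{{\cal C}}
\newcommand{\CB}{\bar{\cal C}}
\newcommand{\CR}{{\cal R}}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bdot}{\mathbin{\underline{\cdot}}}

\begin{document}

\begin{center}
{\bf SELF-DUALITY BEYOND FACTORIZABLE QUANTUM GROUPS}\\
{\bf (THE STRUCTURE OF BRAIDED GROUPS OF FUNCTION ALGEBRA TYPE)}
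\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\centerline{\small ABSTRACT}\small
Majid's transmutation turns a dual-quasitriangular Hopf algebra $A$ into a
braided group $B(A,A)$, which is self-dual if the quantum Killing form $Q$ is
assumed non-degenerate. We determine what happens without this assumption. For
every $A$, over any field and with no finiteness condition, the kernel of $Q$
is $K^+A$, where $K$ is the sub-Hopf algebra belonging to the comodules with
trivial double braiding, and $A$ is faithfully flat over $K$. Thus $B(A,A)$ is
always an extension of a self-dual braided group by one with symmetric
statistics. In particular $Q$ is non-degenerate exactly when $K$ is trivial,
which extends Shimizu's criterion to infinite-dimensional Hopf algebras. Every
quotient of $B(A,A)$ has a similar description. The proofs rest on the
Etingof--Ostrik property for the comodules of $A$: a finite-dimensional
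covariant algebra without nilpotent covariant ideals is a product of simple
ones, and all its covariant modules are projective. The braiding takes the
place of the weak finiteness required in Skryabin's theorem.
\end{quote}

\section{Introduction}

Braid statistics differ from bose-fermi statistics in that a double exchange
of two particles need not be trivial. For the representations of a quantum
group, the double exchange is given by one bilinear form $Q=\CR_{21}\CR_{12}$,
the quantum Killing form. A representation is called {\em transparent} if its
double exchange with every other one is trivial. Non-trivial transparent
representations make $Q$ degenerate. In this paper we show that nothing else
does.

The question comes from the theory of braided groups, as set out by Majid in
\cite{Ma:bey}. The central construction there is transmutation. It assigns to
each dual-quasitriangular Hopf algebra $A$ a Hopf algebra $B(A,A)$ with braid
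statistics, and it is the source of the braided matrices. The form $Q$ gives a
homomorphism from $B(A,A)$ to its dual. Hence $B(A,A)$ is self-dual when $A$ is
{\em factorizable}, meaning that $Q$ is non-degenerate \cite[Chap.~6.2]{Ma:bey}.
Factorizability enters there as a hypothesis. One would like to know when it
holds, and what $B(A,A)$ looks like when it fails.

We answer both questions for an arbitrary $A$ over an arbitrary field $k$. Let
$K\subseteq A$ be the span of the matrix coefficients of the transparent
comodules, and let $K^+=K\cap\ker\eps$. Theorem~\ref{main} says that
\begin{equation}\label{intro}
\ker Q=K^+A,
\end{equation}
that $A$ is faithfully flat over $K$, and that in the resulting sequence of
braided groups
\[ B(K,K)\hookrightarrow B(A,A)\twoheadrightarrow B(A,A)/K^+A \]
the first term has symmetric statistics and the last is self-dual. The other
results are as follows.

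\begin{itemize}
\item A test for factorizability -- $Q$ is non-degenerate if and only if all
transparent comodules are trivial. It is enough to examine simple comodules and
primitive elements (Corollary~\ref{test}).

\item Quotients of braided groups -- every bi-ideal of $B(A,A)$ is generated by
the augmentation ideal of a sub-Hopf algebra over which $A$ is faithfully flat
(Theorem~\ref{quot}).

\item Covariant algebras -- a finite-dimensional $A$-comodule algebra with no
non-zero nilpotent covariant ideal is a product of simple comodule algebras. It
is quasi-Frobenius and its covariant modules are projective
(Theorem~\ref{exact}).

\item Finite-dimensional subalgebras -- $A$ is projective over each of its
finite-dimensional coideal subalgebras (Corollary~\ref{coideal}).
\end{itemize}

The result on covariant algebras carries the rest. In Chapter~2 we recall that
it is known for a certain quotient $\bar A$ of $A$, on which $\CR$ is still
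defined. The difficulty is that ideals covariant under $\bar A$ need not be
covariant under $A$. In Chapter~3 we introduce a braided commutator subspace
which {\em is} covariant under $A$, and we show by constructing a trace that it
is proper in every $\bar A$-simple quotient. Chapter~4 uses this to pass from
$\bar A$ to $A$. Chapter~5 treats quotients, Chapter~6 proves (\ref{intro}) and
Chapter~7 gives applications.

Two limits of the paper should be stated. We do not treat braided tensor
categories without a fibre functor to vector spaces. Nor do we show that $A$ is
faithfully flat over {\em every} sub-Hopf algebra.

\bigskip
\noindent{\bf Historical Note} Factorizable quantum groups are due to
Reshetikhin and Semenov-Tian-Shansky \cite{RS}. Transmutation and the
homomorphism property of $Q$ are due to Majid \cite{Ma:bg}\cite{Ma:skl}, and the
corresponding Hopf pairing in a general braided category to Lyubashenko
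\cite{Lyu}. The equivalence of non-degeneracy with the absence of transparent
objects goes back to Brugui\`eres and M\"uger \cite{Bru}\cite{Mug} in the finite
semisimple case. Shimizu \cite{Shi} proved it for all braided {\em finite}
tensor categories, with or without a fibre functor. This is the closest earlier
result known to us. Its proof counts Frobenius--Perron dimensions, and for Hopf
algebras it covers the case $\dim A<\infty$.

For commutative $A$, Theorem~\ref{quot} is the theorem that the quotient of an
affine group scheme by a normal subgroup is affine, see \cite{Tak72}. Shimizu
and Yadav \cite{SY} obtain a correspondence of this kind for Hopf algebras in
braided finite tensor categories. Skryabin \cite[Sec.~11]{Sk26} studies conormal
quotients of residually finite-dimensional Hopf algebras that have an artinian
classical quotient ring.

That simple algebras in a finite tensor category are exact was conjectured by
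Etingof and Ostrik \cite{EO} and proved by Coulembier, Stroi\'nski and Zorman
\cite{CSZ}. Coulembier and Sherman \cite{CS} ask how far such statements extend
to infinite categories. They give positive answers in a class of symmetric
categories, and an example in which a semisimple algebra is not a product of
simple ones. Skryabin \cite{Sk07} proved Theorem~\ref{exact} for weakly finite
Hopf algebras, and his theorem is an essential input below. He also showed that
Corollary~\ref{coideal} fails for general Hopf algebras \cite{Sk25}.
Dual-quasitriangular Hopf algebras need not be weakly finite (Chapter~7.3).
Finally, Chapter~3 adapts two classical ideas to the braided setting: the
description of the enveloping algebra of a central simple algebra, and the
Hattori--Stallings trace.

\section{Covariant Algebras and their Modules}

We write $\Delta a=a_1\tens a_2$ for coproducts and $v\mapsto v_0\tens v_1$ for
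right coactions, with summation understood. Throughout, $(A,\CR)$ is a
dual-quasitriangular Hopf algebra over $k$. This means that
$\CR:A\tens A\to k$ is convolution-invertible and
\begin{gather}
\CR(ab\tens c)=\CR(a\tens c_1)\CR(b\tens c_2),\qquad
\CR(a\tens bc)=\CR(a_1\tens c)\CR(a_2\tens b),\label{R1}\\
b_1a_1\CR(a_2\tens b_2)=\CR(a_1\tens b_1)a_2b_2.\label{R2}
\end{gather}
The antipode $S$ is then bijective. The finite-dimensional right $A$-comodules
form a braided category $\CC$, with
$\Psi_{V,W}(v\tens w)=w_0\tens v_0\,\CR(v_1\tens w_1)$. Each object has a left
dual $V^*$ and a right dual ${}^*V$, with evaluations $V^*\tens V\to k$ and
$V\tens{}^*V\to k$. See \cite{Ma:book} for these facts. Our computations with
$\Psi$ use only its functoriality and the hexagons
\[ \Psi_{V\tens W,Z}=(\Psi_{V,Z}\tens\id)(\id\tens\Psi_{W,Z}),\qquad
\Psi_{V,W\tens Z}=(\id\tens\Psi_{V,Z})(\Psi_{V,W}\tens\id).\]

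The quantum Killing form is
\begin{equation}\label{Q}
Q(a\tens b)=\CR(b_1\tens a_1)\CR(a_2\tens b_2).
\end{equation}
We also regard it as a map $Q:A\to A^*$, $Q(a)=Q(a\tens(\ ))$. A functional
$h\in A^*$ acts on comodules by $h\la w=w_0h(w_1)$. In this notation the double
braiding is
\begin{equation}\label{mu}
\mu_{V,W}=\Psi_{W,V}\Psi_{V,W},\qquad
\mu_{V,W}(v\tens w)=v_0\tens Q(v_1)\la w.
\end{equation}
An object $V$ is {\em transparent} if $\mu_{V,W}=\id$ for all $W$, or
equivalently $\mu_{W,V}=\id$ for all $W$.

Algebras and modules {\em in} $\CC$ are finite-dimensional and have colinear
structure maps. Products are denoted by $m$, and modules are left modules
unless we say otherwise. An {\em ideal in} $\CC$ is a two-sided ideal which is a
subcomodule. The words {\em simple} and {\em prime} refer to ideals and
submodules in the category. For example, $P\ne0$ is prime if the product of two
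non-zero ideals in $\CC$ is non-zero. By contrast, the words {\em faithful,
projective, injective, generator, quasi-Frobenius} and the symbol $\Hom_P$
always refer to the underlying ordinary algebras and modules.

Let $P$ be an algebra and $M$ a $P$-module in $\CC$. The following standard
constructions stay inside $\CC$, because each is a kernel or image of a morphism
made from the structure maps and dualities.

\begin{itemize}
\item $\End(M)=M\tens M^*$ is an algebra in $\CC$ and $P\to\End(M)$ is a
morphism. So the annihilator of $M$ is an ideal in $\CC$.

\item For an ideal $J$ in $\CC$, both $JM$ and
$\{x\mid Jx=0\}=\ker(M\to{}^*J\tens M)$ are submodules in $\CC$. The same holds
for right modules.

\item For a subobject $T\subseteq P$, the largest two-sided ideal contained in
$T$ is an ideal in $\CC$. It is the kernel of
$P\to{}^*P\tens(P/T)\tens P^*$.

\item For another module $N$ in $\CC$, the space $\Hom_P(M,N)$ is a subobject of
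${}^*M\tens N$, and evaluation $M\tens\Hom_P(M,N)\to N$ is a morphism.
\end{itemize}

In particular, put $F=\End_P(M)$, acting on $M$ from the right, and
$Y=\Hom_P(M,P)$. Then $F$ is an algebra in $\CC$ and the maps of the usual Morita
context are morphisms,
\begin{equation}\label{morita}
\begin{array}{lll}
\lambda:P\tens M\to M,\quad&\alpha:M\tens F\to M,\quad&p:M\tens Y\to P,\\[2pt]
\rho:Y\tens P\to Y,&\beta:F\tens Y\to Y,&r:Y\tens M\to F.
\end{array}
\end{equation}
Here $p(x\tens y)=y(x)$, and $r(y\tens x)$ is the endomorphism
$x'\mapsto y(x')x$. Both are bimodule maps, and
$r(\id\tens\lambda)=r(\rho\tens\id)$. We recall from Morita theory
\cite[\S18]{Lam} that $r$ is onto if and only if $M$ is projective, and that $p$
is onto if and only if $M$ is a generator. In the latter case $\ker p$ is the
image of $\alpha\tens\id-\id\tens\beta$.

\begin{lemma}\label{prime}
An algebra $P$ in $\CC$ is prime if and only if it has a faithful simple module
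$M$ in $\CC$. In that case $F=\End_P(M)$ is also prime. The same holds with
right modules.
\end{lemma}
\begin{proof}
If $M$ is faithful and simple then $JM=M$ for each non-zero ideal $J$ of $P$ in
$\CC$, and $MJ=M$ for each non-zero ideal $J$ of $F$ in $\CC$. So products of such
ideals do not vanish. Conversely, the annihilators of the composition factors
of $P$ have zero product. If $P$ is prime then one of them is zero.
\end{proof}

We now introduce the auxiliary quotient of $A$. The intersection $\mathfrak a$
of all ideals of finite codimension in $A$ is the annihilator of the dual Hopf
algebra $A^\circ$, and so is a Hopf ideal. If $A_0$ is a finite-dimensional
subcoalgebra then by (\ref{R1}) the two maps $A\to A_0^*$ defined by $\CR$ are a
homomorphism and an anti-homomorphism of algebras. Hence $\CR$ vanishes on
$\mathfrak a\tens A+A\tens\mathfrak a$. Therefore
\[ \bar A=A/\mathfrak a \]
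is a dual-quasitriangular Hopf algebra, and $Q$ factors through $\bar A$ in both
variables. We write $\CB$ for its category of finite-dimensional comodules. Every
object of $\CC$ is also an object of $\CB$, with the same $\Psi$, but it may have
more subobjects there.

A ring is {\em weakly finite} if $XX'=1$ implies $X'X=1$ for square matrices over
it. Since $\bar A$ embeds in a product of finite-dimensional algebras, it is
weakly finite. We can thus use the following.

\begin{theorem}\label{skr}{\rm\cite[Prop.~3.7, Thms.~3.5 and 4.2]{Sk07}}
Let $H$ be a weakly finite Hopf algebra and $P$ a finite-dimensional
$H$-comodule algebra. Suppose that some maximal ideal of the underlying algebra
contains no non-zero costable ideal. Then $P$ has no costable ideals other than
$0$ and $P$, and every left or right $P$-module in the category of $H$-comodules
is projective. Such a right module $M$ is free if $M/M{\mathfrak p}$ is free over
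$P/{\mathfrak p}$ for one maximal ideal $\mathfrak p$ of the underlying algebra.
\end{theorem}

\begin{corol}\label{bar}
A prime algebra in $\CB$ is simple, and each of its non-zero modules in $\CB$ is a
projective generator. If $P$ is any algebra in $\CB$ and $M$ a faithful module in
$\CB$, the maximal ideals of $P$ in $\CB$ are exactly the annihilators of the
composition factors of $M$ in $\CB$.
\end{corol}
\begin{proof}
In a finite-dimensional algebra some product of maximal ideals is zero. If the
algebra is prime in $\CB$, one of the factors therefore contains no non-zero
ideal in $\CB$, and Theorem~\ref{skr} applies. For a non-zero projective module
the image of $p$ is a non-zero ideal in $\CB$, so $p$ is onto.

In the last assertion, the annihilators are maximal by Lemma~\ref{prime} and the
first part. Their product is zero, so every maximal ideal in $\CB$ contains one
of them.
\end{proof}

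\section{Braided Commutators and Traces}

A simple finite-dimensional algebra over a field is not spanned by its
commutators. This chapter proves two braided forms of that fact. The first is
for symmetric statistics.

\begin{lemma}\label{sym}
Let $F$ be a simple algebra in $\CB$ such that $\Psi=\Psi_{F,F}$ obeys
$\Psi^2=\id$. Then $m-m\Psi:F\tens F\to F$ is not onto.
\end{lemma}
\begin{proof}
Let $F^{\rm op}$ be $F$ with product $m\Psi$, and let
$\Omega=F\underline\tens F^{\rm op}$ be the braided tensor product algebra
\cite[Lemma~4.1]{Ma:bey}. Since $\Psi$ generates actions of the symmetric groups
on the tensor powers of $F$, the same verifications as for ordinary algebras
show that $F$ is a left and a right $\Omega$-module by
\[\begin{array}{ll}
(a\tens1)\cdot x=ax,\qquad&(1\tens a)\cdot x=m\Psi(a\tens x),\\[2pt]
x\cdot(a\tens1)=xa,&x\cdot(1\tens a)=m\Psi(x\tens a).
\end{array}\]
Call these modules $F_L$ and $F_R$. The submodules of $F_L$ in $\CB$ are the ideals
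of $F$ in $\CB$, so $F_L$ is simple. Let $\fk$ be its annihilator. By
Lemma~\ref{prime} and Corollary~\ref{bar}, $F_L$ is a generator for
$\Omega/\fk$. We shall show that $\fk$ also annihilates $F_R$.

Let $Z=\{\phi(1)\mid\phi\in\End_\Omega(F_L)\}$, which is a subobject of $F$. For
$z=\phi(1)$ we have $(a\tens1)\cdot z=\phi(a)=(1\tens a)\cdot z$. Thus $m=m\Psi$ on
$F\tens Z$, and hence also on $Z\tens F$.

Now let $\Omega$ act on the space $\Omega=F\tens F$ through the first tensor factor
only. This makes it a direct sum of copies of $F_L$. In this action $a\tens1$
acts by left multiplication. The element $1\tens a$ acts by first braiding $a$ to
the right with $\Psi_{F,\Omega}$ and then multiplying from the right by the
resulting element of $F\tens1$. Indeed, that composite is
\[ (m\tens\id)(\id\tens\Psi)(\id\tens\Psi)(\Psi\tens\id)=m\Psi\tens\id .\]
Since $\fk$ is an ideal in $\CB$, it is stable under this action. It is thus an
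$\Omega/\fk$-module, and so is spanned by the images of module maps
$\phi:F_L\to\fk$.

For such a map we have $\phi(x)=(x\tens1)\phi(1)$. Taking components along a
basis $\{y_i\}$ of the second factor gives $\phi(1)=\sum z_i\tens y_i$ with
$z_i\in Z$. This element lies in $\fk$, so it kills $1\in F_L$, that is,
$\sum z_iy_i=0$. Using $m\Psi(z_i\tens y_i)=z_iy_i$ we obtain
\[ \phi(1)=\sum(z_i\tens1-1\tens z_i)(1\tens y_i).\]
Hence $\fk$ lies in the ideal generated by the elements $z\tens1-1\tens z$ with
$z\in Z$. These annihilate $F_R$, because $m=m\Psi$ on $F\tens Z$.

So $F_R$ is a non-zero right $\Omega/\fk$-module. As $F_L$ is a generator,
$F_R\tens_\Omega F_L\ne0$. The map $x\mapsto x\tens1$ from $F$ to this space is
onto, and it kills $(m-m\Psi)(x\tens a)=x\cdot(a\tens1-1\tens a)$.
\end{proof}

For general statistics we correct the commutator by a double braiding. Let $M$
be an object of $\CC$. We call a subalgebra $E\subseteq\End(M)$ in $\CC$
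{\em saturated} if it contains the operators $Q(a)\la$ for all $a\in A$. These
operators form a subobject of $\End(M)$. Indeed, by (\ref{mu}) they form the sum
of the images of the morphisms $V^*\tens V\to M\tens M^*$ obtained by dualising
$\mu_{V,M}$. So any subalgebra of $\End(M)$ in $\CC$ generates, together with them,
a saturated one.

Let $E$ be saturated. The automorphism $\mu_{E,M}\tens\id_{M^*}$ of $E\tens\End(M)$
restricts to an automorphism $\nu$ of $E\tens E$, namely
\begin{equation}\label{nu}
\nu(x\tens y)=x_0\tens Q(x_1)y,
\end{equation}
where $Q(x_1)$ is viewed as an operator on $M$. We define
\begin{equation}\label{comm}
\sigma=\Psi_{E,E}\,\nu^{-1},\qquad [E,E]={\rm image\ of\ }m-m\sigma .
\end{equation}
Thus $[E,E]$ is a subobject of $E$ in $\CC$. The same definitions apply in $\CB$.

\begin{lemma}\label{transp}
If $E\subseteq\End(M)$ is saturated then $F=\End_E(M)$ is transparent.
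\end{lemma}
\begin{proof}
Since $F$ commutes with the operators $Q(a)\la$, formula (\ref{mu}) gives
\[ \mu_{V,M}(\id\tens\alpha)=(\id\tens\alpha)(\mu_{V,M}\tens\id)\]
on $V\tens M\tens F$, for every $V$. Compose both sides with $\Psi_{M,V}^{-1}$ and move
$\alpha$ through the braiding by functoriality. The result is
\[ (\alpha\tens\id)(\id\tens\Psi_{V,F})(\Psi_{V,M}\tens\id)
=(\alpha\tens\id)(\id\tens\Psi_{F,V}^{-1})(\Psi_{V,M}\tens\id).\]
The last factor is invertible and $F$ acts faithfully on $M$. Therefore
$\Psi_{V,F}=\Psi_{F,V}^{-1}$.
\end{proof}

\begin{propos}\label{trace}
Let $E\subseteq\End(N)$ be a saturated algebra in $\CB$, and suppose that $N$ is a
simple $E$-module in $\CB$. Then $[E,E]\ne E$.
\end{propos}
\begin{proof}
We use the maps (\ref{morita}) for $E$ and $N$. By Lemma~\ref{prime} and
Corollary~\ref{bar}, $F=\End_E(N)$ is simple and both $p$ and $r$ are onto. By
Lemma~\ref{transp}, applied to $\bar A$, the algebra $F$ is transparent. So by
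Lemma~\ref{sym} there is a non-zero linear map $\chi$ on $F$ with
$\chi m=\chi m\Psi_{F,F}$. Consider the non-zero map
\[ t=\chi\,r\,\Psi_{N,Y}\]
on $N\tens Y$. We show that it factors through $p$, and that the resulting map on
$E$ kills $[E,E]$.

On $N\tens F\tens Y$ we have
\begin{align*}
t(\id\tens\beta)&=\chi m(\id\tens r)\Psi_{N,F\tens Y}\\
&=\chi m(r\tens\id)\Psi_{F,Y\tens N}\Psi_{N,F\tens Y}\\
&=\chi m(r\tens\id)\Psi_{N\tens F,Y}(\mu_{N,F}\tens\id)\\
&=\chi r(\id\tens\alpha)\Psi_{N\tens F,Y}\ =\ t(\alpha\tens\id).
\end{align*}
The first equality is functoriality and left $F$-linearity of $r$. The second
is $\chi m=\chi m\Psi_{F,F}$ and functoriality. The third follows from the hexagons
and functoriality. The fourth uses transparency of $F$ and right $F$-linearity of
$r$, and the last is functoriality again. Hence $t$ vanishes on $\ker p$, and
$t=\tau p$ for a non-zero linear map $\tau$ on $E$.

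Next we compute on $E\tens N\tens Y$. On the one hand,
\begin{equation}\label{tr1}
\tau m(\id\tens p)=t(\lambda\tens\id)=\chi r(\id\tens\lambda)\Psi_{E\tens N,Y}
=\chi r(\rho\tens\id)\Psi_{E\tens N,Y}.
\end{equation}
On the other hand, $p$ is left $E$-linear, so (\ref{mu}) and (\ref{nu}) give
$\nu(\id\tens p)=(\id\tens p)(\mu_{E,N}\tens\id)$. Since
$\Psi_{E,N}\mu_{E,N}^{-1}=\Psi_{N,E}^{-1}$, it follows that
\[ \sigma(\id\tens p)=(p\tens\id)(\id\tens\Psi_{E,Y})(\Psi_{N,E}^{-1}\tens\id).\]
Using right $E$-linearity of $p$, and then functoriality twice, we find
\begin{align*}
\tau m\sigma(\id\tens p)
&=t(\id\tens\rho)(\id\tens\Psi_{E,Y})(\Psi_{N,E}^{-1}\tens\id)\\
&=\chi r(\rho\tens\id)\Psi_{N,Y\tens E}(\id\tens\Psi_{E,Y})(\Psi_{N,E}^{-1}\tens\id)\\
&=\chi r(\rho\tens\id)(\Psi_{E,Y}\tens\id)\Psi_{N,E\tens Y}(\Psi_{N,E}^{-1}\tens\id)\\
&=\chi r(\rho\tens\id)(\Psi_{E,Y}\tens\id)(\id\tens\Psi_{N,Y}).
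\end{align*}
The last step is one hexagon, and by the other hexagon the result equals
(\ref{tr1}). As $p$ is onto, $\tau m=\tau m\sigma$. So $\tau$ kills $[E,E]$.
\end{proof}

\section{Projectivity over Covariant Algebras}

We now return from $\CB$ to $\CC$. A simple module in $\CC$ may have a long
composition series in $\CB$. The next result says that the annihilator of each of
its factors also annihilates a non-zero quotient.

\begin{propos}\label{top}
Let $E\subseteq\End(M)$ be a saturated algebra in $\CC$, and suppose that $M$ is a
simple $E$-module in $\CC$. Then $\fm M\ne M$ for every maximal ideal $\fm$ of $E$ in
$\CB$.
\end{propos}
\begin{proof}
We first show that $[E,E]$ contains no non-zero two-sided ideal. Let $T$ be the
largest one that it contains. Since $[E,E]$ is a subobject in $\CC$, so is $T$.

Let $N$ be a composition factor of the $E$-module $M$ in $\CB$, and let $E_N$ be the
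image of $E$ in $\End(N)$. The map $E\to E_N$ is a morphism of algebras in $\CB$
which takes $Q(a)\la$ on $M$ to $Q(a)\la$ on $N$. Hence $E_N$ is saturated and, by
(\ref{nu}) and (\ref{comm}), $[E,E]$ maps onto $[E_N,E_N]$. By
Proposition~\ref{trace} the image of $T$ is a proper ideal of $E_N$ in $\CB$. It is
zero, because $E_N$ is simple by Corollary~\ref{bar}. Thus $T$ kills every such
$N$, and $TM\ne M$. But $TM$ is a submodule in $\CC$. So $TM=0$ and $T=0$.

Next we claim that for ideals $I,J$ of $E$ in $\CB$,
\begin{equation}\label{rev}
IJ=0\quad\Rightarrow\quad JI=0.
\end{equation}
Since $Q$ factors through $\bar A$, formula (\ref{nu}) shows that $\nu$ maps
$J\tens I$ into itself, and hence onto itself. Therefore
$\sigma(J\tens I)=I\tens J$. If $IJ=0$ then $m\sigma$ vanishes on $J\tens I$, so the
ideal $JI$ lies in $[E,E]$ and is zero.

Finally, by Corollary~\ref{bar} some product $\fm_1\cdots\fm_n$ of maximal ideals
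in $\CB$ is zero. Choose one with $n$ minimal. The given $\fm$ contains this
product, so it equals some $\fm_i$. Put
\[ J=\fm_{i+1}\cdots\fm_n\fm_1\cdots\fm_{i-1},\]
with $J=E$ if $n=1$. Then $J\ne0$ by minimality, while $J\fm=0$ by (\ref{rev}). So
$JM\ne0$ and $J\fm M=0$, which gives $\fm M\ne M$.
\end{proof}

\begin{theorem}\label{exact}
Let $A$ be any dual-quasitriangular Hopf algebra and $P$ a prime algebra in $\CC$.
Then $P$ is simple in $\CC$ and quasi-Frobenius. Every non-zero left or right
$P$-module in the category of all $A$-comodules is projective, injective and a
generator. An algebra in $\CC$ with no non-zero nilpotent ideal in $\CC$ is a
finite product of such algebras $P$.
\end{theorem}
\begin{proof}
Let $M$ be any faithful simple $P$-module in $\CC$; one exists by
Lemma~\ref{prime}. Let $E\subseteq\End(M)$ be the saturated algebra generated by
$P$. Every $\bar A$-subcomodule of $M$ is stable under the operators $Q(a)\la$.
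Hence $P$ and $E$ have the same submodules in $M$, both in $\CC$ and in $\CB$.

By Corollary~\ref{bar}, a maximal ideal $\fn$ of $P$ in $\CB$ is the annihilator of
a composition factor of $M$ in $\CB$. It lies in the annihilator $\fm$ of the same
factor in $E$, which is also maximal. Proposition~\ref{top} therefore gives
\begin{equation}\label{nM}
\fn M\ne M\qquad\mbox{for every maximal ideal $\fn$ of $P$ in $\CB$.}
\end{equation}

{\em $P$ is simple.} A proper ideal $J$ in $\CC$ lies in some $\fn$. By (\ref{nM}),
$JM\ne M$. Thus $JM=0$ and $J=0$.

{\em $M$ is a generator.} Choose a simple submodule $N$ in $\CB$ of the left regular
module $P$. Its annihilator $\fn$ is maximal in $\CB$. By (\ref{nM}) and
Corollary~\ref{bar}, $M/\fn M$ is a generator for $P/\fn$. So there is a non-zero
$P$-linear map $M\to M/\fn M\to N\subseteq P$. Thus $Y=\Hom_P(M,P)\ne0$, and the image
of $p$ is a non-zero ideal in $\CC$. Hence $p$ is onto.

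{\em $M$ is projective.} The algebra $F=\End_P(M)$ is prime by Lemma~\ref{prime}. We
have just proved that every prime algebra in $\CC$ is simple. The image of $r$ is
an ideal of $F$ in $\CC$, and it is non-zero because $Y\ne0$ and $M$ is faithful.
Hence $r$ is onto.

Since $P$ is simple, all its simple modules in $\CC$ are faithful, so the above
applies to each of them. By induction on length, every non-zero left $P$-module
in $\CC$ is a projective generator. The dual ${}^*M'$ of a right module $M'$ in $\CC$
is a left module in $\CC$, so $M'$ is injective. Taking $M'=P$ shows that $P$ is
quasi-Frobenius.

A module in the category of all comodules is a directed union of modules in
$\CC$. Over a quasi-Frobenius algebra, projective and injective modules coincide,
directed unions of them are again injective, and faithful modules are
generators \cite{Lam}. This proves the statement about modules.

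For the last assertion, the annihilators of the composition factors of the
regular module are maximal ideals in $\CC$, by Lemma~\ref{prime} and what we have
proved. Their intersection is nilpotent, hence zero, and the Chinese remainder
theorem applies.
\end{proof}

\section{Quotients of Braided Groups}

We recall the transmutation formulae from \cite[Chap.~5]{Ma:bey}. The braided
group $B(A,A)$ has the coalgebra of $A$. Its coaction and product are
\begin{equation}\label{transm}
\Ad(a)=a_{[0]}\tens a_{[1]}=a_2\tens(Sa_1)a_3,\qquad
a\bdot b=a_{[0]}b_2\,\CR(a_{[1]}\tens Sb_1).
\end{equation}
By (\ref{R1}) the original product is recovered as
$ab=a_{[0]}\bdot b_2\,\CR(a_{[1]}\tens b_1)$. Hence an $\Ad$-stable subspace
generates the same right ideal for both products. In particular, a bi-ideal $I$
of $B(A,A)$ in the category of comodules obeys
\begin{equation}\label{normal}
IA\subseteq I,\qquad\Delta I\subseteq I\tens A+A\tens I,\qquad\eps(I)=0,\qquad
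\Ad(I)\subseteq I\tens A.
\end{equation}

In this chapter $I$ is any subspace obeying (\ref{normal}). The quotient
$C=A/I$ is a coalgebra and a right $A$-module, and $\pi:A\to C$ respects both
structures. Let $D=C^*\subseteq A^*$. We regard right $C$-comodules as $D$-modules,
so that $C$-colinear maps are the same as $D$-linear ones. For $X$ in $\CC$ we put
\[ E_X=\{d\la\ \mid d\in D\}\subseteq\End_k(X),\qquad
A_X=\{a\in A\mid d\la a=0\ \mbox{whenever}\ d\in D,\ d\la X=0\}.\]
Here $\End_k(X)={}^*X\tens X$ acts on $X$ from the right, as in (\ref{morita}) with
$P=k$. So $E_X$ is a quotient of $D^{\rm op}$.

\begin{lemma}\label{EX}
$E_X$ is an algebra in $\CC$. The space $A_X$ is a subcomodule of the right regular
comodule $A$, and is a right $E_X$-module in the category of $A$-comodules.
\end{lemma}
\begin{proof}
The coaction on $\End_k(X)$ for which evaluation $X\tens\End_k(X)\to X$ is colinear
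is given by $e_0(x)\tens e_1=e(x_0)_0\tens(S^{-1}x_1)e(x_0)_1$. For $e=d\la$ the right
hand side is
\[ x_0\,d(x_2)\tens S^{-1}\big((Sx_1)x_3\big).\]
Applying $h\in A^*$ to the last factor gives the action on $x$ of the functional
$(d\tens hS^{-1})\Ad$. This vanishes on $I$ by (\ref{normal}). So $E_X$ is a
subcomodule.

Let $V$ be a finite-dimensional subcomodule of $A$. The annihilator $J$ of $X$ in
$E_{X\oplus V}$ is an ideal in $\CC$ with quotient $E_X$. Hence
$V\cap A_X=\{v\in V\mid vJ=0\}$ is a right $E_X$-module in $\CC$. Now take the union
over $V$.
\end{proof}

For the trivial comodule $X=k$ the space $A_X$ is
\begin{equation}\label{KI}
K_I=\{a\in A\mid a_1\tens\pi(a_2)=a\tens\pi(1)\}.
\end{equation}

\begin{lemma}\label{K}
$K_I$ is the largest subcoalgebra of $A$ on which $\pi=\eps(\ )\pi(1)$. It is a
sub-Hopf algebra with $SK_I=K_I$, and it equals
$\{a\mid\pi(a_1)\tens a_2=\pi(1)\tens a\}$.
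\end{lemma}
\begin{proof}
We have $\Delta K_I\subseteq A\tens K_I$ by coassociativity and
$\Delta K_I\subseteq K_I\tens A$ by Lemma~\ref{EX}. So $K_I$ is a subcoalgebra, and the
first assertion follows from (\ref{KI}). It is a subalgebra because $\pi$ is right
$A$-linear. For $c\in K_I$,
\[ \pi(Sc)=\pi(c_1)Sc_2=\eps(c)\pi(1),\qquad
\pi(S^{-1}c)=\pi(c_2)S^{-1}c_1=\eps(c)\pi(1).\]
Hence the subcoalgebras $S^{\pm1}K_I$ lie in $K_I$.

Elements of $K_I$ clearly obey $\pi(a_1)\tens a_2=\pi(1)\tens a$. Conversely, this
equation gives
$\pi(Sa_1)\tens a_2=\pi(a_1)Sa_2\tens a_3=\pi(1)\tens a$. Thus $Sa\in K_I$, and so
$a\in K_I$.
\end{proof}

\begin{propos}\label{coflat}
$A$ is an injective cogenerator in the category of right $C$-comodules.
\end{propos}
\begin{proof}
First, for $X$ in $\CC$ there is a natural bijection
\begin{equation}\label{tensid}
\Hom_D(X,A)\cong\Hom_k(X,K_I),
\end{equation}
under which $f$ corresponds to $g$ when $g(x)=f(x_0)Sx_1$, or equivalently
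$f(x)=g(x_0)x_1$. Indeed, if $f$ is $C$-colinear then
\[ g(x)_1\tens\pi(g(x)_2)=f(x_0)Sx_3\tens\pi(x_1)Sx_2=g(x)\tens\pi(1).\]
If $g$ has values in $K_I$ then
$f(x)_1\tens\pi(f(x)_2)=g(x_0)x_1\tens\pi(x_2)=f(x_0)\tens\pi(x_1)$.

We claim that for $X$ in $\CC$ and any $D$-submodule $Z\subseteq X$, every $D$-linear
map $f:Z\to A$ extends to $X$. Suppose first that $X$ is simple in $\CC$. Then $E_X$ is
prime by Lemma~\ref{prime}, so $A_X$ is an injective $E_X$-module by Lemma~\ref{EX}
and Theorem~\ref{exact}. Since $f$ has values in $A_X$, it extends.

In general we use induction on length. Let $X'$ be a proper non-zero subobject
of $X$ in $\CC$. The restriction of $f$ to $Z\cap X'$ extends to $X'$ by induction, and
then to a $D$-linear map $f'$ on $X$ by (\ref{tensid}). The difference $f-f'$ defines
a map on $(Z+X')/X'$. By induction it extends to a map $f''$ on $X/X'$, and
$f'+f''$ extends $f$. This proves the claim.

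A finite-dimensional $C$-comodule embeds in some $C^n=\pi(A^n)$, so it is a
subquotient of an object of $\CC$. The extension property of the claim passes to
subquotients. Since every comodule is a union of finite-dimensional ones, $A$ is
injective.

A simple $C$-comodule is likewise a subquotient of some simple object $X$ of $\CC$,
and so is an $E_X$-module. As $E_X$ is quasi-Frobenius, it embeds in $E_X$, hence in
the faithful module $X$, and hence in $A$. An injective comodule containing all
simple ones is a cogenerator.
\end{proof}

We now use a theorem of Takeuchi \cite[Thm.~2]{Tak79}; see also
\cite[Sec.~1]{SkT}. Let $H$ be a Hopf algebra, $I$ a left ideal and coideal, and
$K=\{h\mid\pi(h_1)\tens h_2=\pi(1)\tens h\}$. Suppose that $H$ is faithfully coflat,
that is, an injective cogenerator, as a right $H/I$-comodule. Then $I=HK^+$ and
$H$ is faithfully flat as a right $K$-module.

\begin{theorem}\label{quot}
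Let $I$ be a bi-ideal of $B(A,A)$, or more generally any subspace obeying
(\ref{normal}). Then $I=K_I^+A$. Moreover, $A$ is faithfully flat on both sides over
the sub-Hopf algebra $K_I$, and faithfully coflat as a right $A/I$-comodule.
\end{theorem}
\begin{proof}
By Lemma~\ref{K} and Proposition~\ref{coflat}, Takeuchi's theorem applies to
$H=A^{\rm op}$ with $K=K_I$. It gives $I=K_I^+A$ and faithful flatness of $A$ as a left
$K_I$-module. The anti-automorphism $S$ preserves $K_I$ and gives the other side.
\end{proof}

\section{The Quantum Killing Form and Self-Duality}

It remains to apply this to $\ker Q$. The following is a form of the homomorphism
property in \cite{Ma:skl}. We check it directly, so that no quantum group dual
to $A$ is needed.

\begin{lemma}\label{kerQ}
$I=\ker Q$ obeys (\ref{normal}).
\end{lemma}
\begin{proof}
We have $Q(a\tens1)=\eps(a)$, so $\eps(I)=0$. From (\ref{R1}) and (\ref{R2}),
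\begin{align}
Q(ac\tens b)&=\CR(b_1\tens c_1)\,Q(a\tens b_2)\,\CR(c_2\tens b_3),\label{Qa}\\
Q(a\tens bc)&=\CR(b_1\tens a_1)\,Q(a_2\tens c)\,\CR(a_3\tens b_2),\label{Qb}\\
Q(a_1\tens b_1)a_2b_2&=a_1b_1\,Q(a_2\tens b_2).\label{Qc}
\end{align}
By (\ref{Qa}), $I$ is a right ideal. By (\ref{Qc}),
$Q(a_2\tens b)(Sa_1)a_3=Q(a\tens b_2)b_1Sb_3$, so $I$ is $\Ad$-stable. Next, (\ref{Qb})
and (\ref{Qc}) give
\begin{align*}
Q(a\tens b_1c_1)\CR(c_2\tens b_2)
&=\CR(b_1\tens a_1)\,Q(a_2\tens c_1)\,\CR(a_3c_2\tens b_2)\\
&=\CR(b_1\tens a_1)\,\CR(a_2c_1\tens b_2)\,Q(a_3\tens c_2)\\
&=Q(a_1\tens b_1)\,Q(a_2\tens c_2)\,\CR(c_1\tens b_2).
\end{align*}
The map $b\tens c\mapsto b_1\tens c_2\,\CR(c_1\tens b_2)$ is onto, since it sends
$b_1\tens c_2\,\CR(c_1\tens Sb_2)$ to $b\tens c$. Hence $(Q\tens Q)\Delta a=0$ for
$a\in I$, and $I$ is a coideal.
\end{proof}

The form $\omega(a\tens b)=Q(a\tens Sb)$ is known to be a pairing of the braided-Hopf
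algebra $B(A,A)$ with itself \cite{Lyu}. It is the composite of $Q$ with the duality
in \cite[Prop.~5.9]{Ma:bey}. We call a braided group {\em self-dual} if it carries
such a pairing which is non-degenerate on both sides.

\begin{theorem}\label{main}
Let $A$ be any dual-quasitriangular Hopf algebra over a field, and let $K$ be the
span of the matrix coefficients of its transparent comodules. Then $K$ is a
sub-Hopf algebra with symmetric category of comodules, $A$ is faithfully flat
over $K$ on both sides, and
\[ \{a\mid Q(a\tens A)=0\}=K^+A,\qquad\{b\mid Q(A\tens b)=0\}=AK^+.\]
The quotient $B(A,A)/K^+A$ is a braided group, self-dual under $\omega$, and its
coinvariants in $B(A,A)$ are $B(K,K)$.
\end{theorem}
\begin{proof}
Let $I=\ker Q$. By (\ref{mu}), a comodule is transparent exactly when its matrix
coefficients $c$ obey $Q(c)=\eps(c)Q(1)$, that is, $\pi(c)=\eps(c)\pi(1)$. So $K=K_I$ by
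Lemmas~\ref{kerQ} and~\ref{K}, and $\mu=\id$ on $K$-comodules. Theorem~\ref{quot} gives
faithful flatness and the first equality.

The Hopf algebra $A^{\rm op}$ is dual-quasitriangular with $\CR_{21}$. Its Killing
form is $Q_{21}$, and it has the same transparent comodules. The first equality
for $A^{\rm op}$ is the second equality for $A$.

Since $S^{-1}(AK^+)=K^+A$, the left and right radicals of $\omega$ both equal $K^+A$.
The radical of a Hopf pairing is a Hopf ideal. So the quotient is a braided
group on which $\omega$ is non-degenerate. Its coinvariants are $K_I=K$ by
(\ref{KI}), and the structure (\ref{transm}) restricts to that of $B(K,K)$.
\end{proof}

\begin{corol}\label{test}
For any dual-quasitriangular Hopf algebra $A$ the following are equivalent.
\begin{enumerate}
\item Every transparent comodule is a direct sum of trivial ones.
\item $Q:A\to A^*$ is injective.
\item $B(A,A)$ is self-dual under $\omega$.
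\item On each finite-dimensional comodule, every operator $h\la$ with $h\in A^*$ is
of the form $Q(a)\la$.
\item The only simple transparent comodule is the trivial one, and no non-zero
primitive element $x$ obeys $\CR(x\tens b)+\CR(b\tens x)=0$ for all $b$.
\end{enumerate}
When they hold, the finite-dimensional representations of the algebra $A$
separate its elements.
\end{corol}
\begin{proof}
Condition 1 says $K^+=0$. Condition 4 says that $Q(A)$ restricts onto the dual of
each finite-dimensional subcoalgebra, which means that the right radical of $Q$
is zero. So 1--4 are equivalent by Theorem~\ref{main}.

For primitive $x$ we have $Q(x\tens b)=\CR(x\tens b)+\CR(b\tens x)$. Thus 5 says that
$K$ has coradical $k1$ and no non-zero primitive element. The coradical filtration
shows that this is equivalent to $K=k1$. The last assertion holds because
$\mathfrak a\subseteq\ker Q$.
\end{proof}

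\section{Applications and Examples}

\subsection{Relations for Braided Matrices}

Let $R$ obey the quantum Yang-Baxter equations, and let $A$ be a
dual-quasitriangular Hopf algebra obtained as a quotient of the quantum matrices
$A(R)$. Then $B(A,A)$ is a quotient of the braided matrices $B(R)$, whose
generators obey
\[ R_{21}{\bf u}_1R_{12}{\bf u}_2={\bf u}_2R_{21}{\bf u}_1R_{12}.\]
The map $Q:B(A,A)\to A^*$ is an algebra homomorphism which takes $\bf u$ to
$L={\bf l}^+S{\bf l}^-$ \cite[Chaps.~5 and 6.2]{Ma:bey}. This accounts for some of
the relations among the entries of $L$.

Theorem~\ref{main} supplies all the others. For any such $R$ and $A$, standard or
not, the algebra generated by the entries of $L$ is $B(A,A)$ modulo the relations
$c=\eps(c)$, where $c$ runs over the matrix coefficients of transparent
comodules.

The one-dimensional case shows the pattern. Take $A=k[g,g^{-1}]$ with
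$\CR(g\tens g)=q$, so that $Q(g^i\tens g^j)=q^{2ij}$. If $q^2$ has finite order $n$
then $K=k[g^n,g^{-n}]$, and the self-dual quotient is the group algebra of
$\mathbb Z_n$. Otherwise $K=k1$ and $Q$ is injective.

\subsection{Finite-Dimensional Coideal Subalgebras}

Skryabin \cite{Sk25} has shown that every non-semisimple finite-dimensional Hopf
algebra embeds in a Hopf algebra which is not flat over it. A
dual-quasitriangular structure on the larger Hopf algebra rules this out.

\begin{corol}\label{coideal}
Let $P$ be a finite-dimensional subalgebra of $A$ with $\Delta P\subseteq P\tens A$,
for example a finite-dimensional sub-Hopf algebra. Then $P$ is quasi-Frobenius,
and $A$ is a projective generator as a left and as a right $P$-module.
\end{corol}
\begin{proof}
If $J$ is a non-zero ideal of $P$ in $\CC$ then $JA$ is a non-zero right ideal and
right coideal of $A$. So $JA=A$ by the fundamental theorem on Hopf modules. For
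two such ideals, $J'JA=J'A=A$. Hence $P$ is prime, and Theorem~\ref{exact} applies
to the $P$-module $A$.
\end{proof}

\subsection{A Quantum Group which is not Weakly Finite}

We end by showing that Theorem~\ref{skr} cannot be applied to $A$ itself in
general. Let $k=\mathbb C$ and $q^2+3q+1=0$. Let $\cal D$ be the braided category of
finite-dimensional $SL_q(2)$-comodules, with fundamental object $V$. Besides the
usual fibre functor, for which $V$ has dimension 2, it has one for which $V$ has
dimension 3. This is Bichon's monoidal equivalence \cite{Bic} for the quantum
group of the standard bilinear form on $\mathbb C^3$.

Let $\CC$ be the category of objects of ${\cal D}\boxtimes{\cal D}$ equivariant under
the exchange of the two factors. It is rigid and braided. Forgetting the
equivariant structure, and using the two different fibre functors on the two
factors, gives a fibre functor on $\CC$. By reconstruction \cite{Ma:book}, $\CC$ is
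the category of comodules of a dual-quasitriangular Hopf algebra $A$. Consider
\[ P=\big((V\tens V^*)\boxtimes{\bf 1}\big)\oplus\big({\bf 1}\boxtimes(V\tens V^*)\big),
\qquad M=(V^*\boxtimes{\bf 1})\oplus({\bf 1}\boxtimes V^*).\]
The algebra $P$ is simple in $\CC$, because its two simple summands are exchanged,
and $M$ is a right $P$-module in $\CC$. The underlying algebra is
$M_2(\mathbb C)\times M_3(\mathbb C)$ and the underlying module is
$\mathbb C^2\oplus\mathbb C^3$.

Modulo the maximal ideal $M_3(\mathbb C)$, the module $M\oplus M$ is free of rank one.
But it has dimension 10 while $P$ has dimension 13, so it is not free. By
Theorem~\ref{skr}, $A$ is not weakly finite. The example also shows that the
freeness criterion in that theorem does not extend to dual-quasitriangular Hopf
algebras, although by Theorem~\ref{exact} the projectivity does.

\end{document}
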